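\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rmrk}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\begin{proof}}
\newcommand{\ep}{\end{proof}}

\title{The Tractor-Trailer Problem and Chaotic Linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider planar linkages whose links carry wheels, and the no-slip motions that minimize the length of the track of the leading point. Perline and Tabachnikov found an integrable 2-linkage of this kind and left open the case of a tractor with a trailer. We show that a linkage with any number of links can be completely integrable only if it is made of segments joined at their ends, with the wheels at the midpoints. The geodesic flow of every other linkage has infinite topological entropy, with the possible exception of one degenerate relation between the lengths. In particular, a tractor with any number of trailers, of any lengths, is non-integrable and chaotic. The method also gives a local obstruction to integrability for all analytic sub-Riemannian structures of rank two.
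\end{abstract}

\tableofcontents

\section{Introduction} \label{sect:intro}

The simplest mathematical bicycle is a segment of fixed length that moves so that the velocity of its rear end stays parallel to the segment. This ``no-slip'' constraint is related to several completely integrable systems, see \cite{BLPT}. One relation comes from a variational problem: among the motions that take one position of the bicycle to another, find those with the shortest front track. This is a problem of sub-Riemannian geometry. The front tracks of its geodesics are elasticae in the plane \cite{2D} and Kirchhoff rods in space \cite{BJT}.

What happens if the vehicle has several links? The first example that comes to mind is a tractor with a trailer. This is a chain $xyz$ in which the velocity of $y$ is parallel to $xy$ and that of $z$ is parallel to $yz$, and one minimizes the length of the track of $x$. Its kinematics is a classical subject of control theory, see, e.g., \cite{TMS}. Perline and Tabachnikov \cite{PT} report that their work began with this problem, and they leave it open.

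They solved a different problem, in which two segments share an end and the no-slip condition is imposed at their midpoints. This ``tricycle'' is completely integrable, and its vertices trace solitons of the planar filament equation. One may therefore ask whether integrability is a common property of wheeled vehicles or depends on this placement of the wheels.

We answer this question for tree-like linkages with any number of links, in which a link may be hitched at any point of the line of the preceding one. Call such a linkage {\it balanced} if it is made of segments joined at their ends, with the wheels at the midpoints. Our main results are as follows.

\begin{itemize}
\item {\it The geodesic flow of an unbalanced linkage is not completely integrable, even locally and even with meromorphic integrals} (Theorem \ref{thm:rigid}). Thus the tricycle is the only integrable 2-linkage.
\item {\it Apart from a degenerate case, in which two wheels can collide, this flow has infinite topological entropy: at large linear momentum $p$, the entropy is at least a constant times $\log |p|$} (Theorem \ref{thm:chaos}).
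\end{itemize}

Both statements hold, with no exceptions, for a tractor with one or more trailers of any lengths. For one trailer, the chaotic geodesics are easy to describe. The front wheel circles around the rear wheel of the tractor, and once in every lap it makes a burst of tiny loops. The number of loops can be prescribed independently for each lap, anywhere between $1$ and $|p|^{1/6}$.

The source of this behavior is the singular, or abnormal, curves of the distribution. Near such a curve, the geodesic equations become those of a fast pendulum in a slowly varying gravitational field. We show that if an analytic sub-Riemannian structure of rank two, in any dimension, is integrable, then {\it the strength of this field is constant along the singular curves} (Theorem \ref{thm:obst}). With two degrees of freedom, a non-degenerate minimum of the strength on a closed singular curve produces entropy (Theorem \ref{thm:general}). For 2-linkages, the strength is constant in exactly two cases: the tricycle and the tractor-trailer. The latter fails at the next order of approximation.

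Earlier results on non-integrability in sub-Riemannian geometry mostly concern particular Carnot groups. The first example is due to Montgomery, Shapiro, and Stolin \cite{MSS}. Kruglikov, Vollmer, and Lukes-Gerakopoulos \cite{KVL} ruled out integrals of low degree for several groups of rank two, and Lokutsievskiy and Sachkov \cite{LS} proved non-integrability for the free Carnot groups of step at least four.

We use several known ideas. The pendulum near a singular curve is familiar from Martinet geometry \cite{ABCK}. Our non-integrability proofs rest on the theorem of Morales-Ruiz, Ramis, and Sim\'o \cite{MRS}, in the form given by Ayoul and Zung \cite{AZ}. Treating the small parameter as a variable and comparing two loops in complex time follows Yagasaki \cite{Ya}. The entropy estimate combines the Melnikov method for orbits with many pulses, see \cite{CKT}, with a shooting argument in the spirit of \cite{HM}.

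The paper is organized as follows. Section \ref{sect:review} fixes the notation. In Section \ref{sect:link} we define wheeled linkages and reduce the problem to two links, and in Section \ref{sect:sing} we describe their singular curves. Section \ref{sect:pend} presents the pendulum and a test for integrability. We apply the test to general structures of rank two in Section \ref{sect:obst}, and to the tractor-trailer in Section \ref{sect:trailer}. Sections \ref{sect:entropy} and \ref{sect:chaos} are devoted to entropy, and Section \ref{sect:concl} to open questions. No computer calculations are used.

\section{Review of sub-Riemannian geometry of rank two} \label{sect:review}

We refer to \cite{M} for background. Let $\CC$ be a manifold with a 2-dimensional distribution $\DD$ and a metric on $\DD$. A local orthonormal frame $(v_1,v_2)$ defines two linear functions $L_1,L_2$ on $T^*\CC$, and the geodesic flow has the Hamiltonian $H=\frac12(L_1^2+L_2^2)$. We write $\vec L=\{L,\cdot\}$ for a Hamiltonian vector field. The sign is chosen so that the Poisson bracket of linear functions corresponds to the commutator of vector fields.

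Set
$$
L_3=\{L_1,L_2\},\quad F_j=\{L_j,L_3\},\quad S_{ij}=\{L_i,F_j\},\quad f=\sqrt{F_1^2+F_2^2},
$$
where $i,j\in\{1,2\}$. The Jacobi identity implies that $S_{12}=S_{21}$. Along the geodesic flow,
\begin{equation} \label{eq:Ham}
\dot L_1=-L_2L_3,\quad \dot L_2=L_1L_3,\quad \dot L_3=L_1F_1+L_2F_2 .
\end{equation}

Let $\Sigma=\{L_1=L_2=L_3=0,\ f\neq 0\}$. On this set, the fields $\vec L_1$ and $\vec L_2$ annihilate $L_1$ and $L_2$, and at least one of them does not annihilate $L_3$. Hence $dL_1,dL_2,dL_3$ are independent there, and the field
$$
\Xi=\frac{F_2\vec L_1-F_1\vec L_2}{f}
$$
is tangent to $\Sigma$. Its trajectories are the regular abnormal extremals. They project to singular curves parameterized by arc length. The restriction of $f$ to $\Sigma$ does not depend on the orthonormal frame, and we call it the {\it strength}.

Suppose that the structure is real analytic. We say that the geodesic flow is {\it integrable near} $\lambda\in T^*\CC$ if there exist $\dim\CC$ functionally independent, Poisson commuting functions, including $H$, that are meromorphic in a complex neighborhood of $\lambda$. The flow is {\it locally integrable} if it is integrable near some point of the zero section. This is a weak requirement. It holds if, over some open subset of $\CC$, there is a complete commuting set of integrals that are real analytic, or rational in the momenta with analytic coefficients.

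The energy levels of $H$ are not compact. By the topological entropy of a flow we mean the supremum of its topological entropies on compact invariant sets.

\section{Wheeled linkages} \label{sect:link}

A {\it wheeled linkage} consists of a leading point $x\in\R^2$ and $n$ links. The $i$th link is a rigid rod with a front point $x_i$ and a wheel $m_i$, at distance $\ell_i>0$ from each other. The point $x_i$ is either $x$, or a marked point on the line of a link with index $j<i$, the {\it parent} of the $i$th link. The links rotate freely about their front points, so the configuration space is $\CC=\R^2\times (S^1)^n$.

The no-slip condition requires the velocity of $m_i$ to be parallel to $x_im_i$ for all $i$. The velocity of $x$ is arbitrary and determines the motion. We obtain a 2-dimensional distribution, and we give it the metric defined by the speed of $x$.

Let $y_j=2m_j-x_j$. The joint $x_i$ is {\it balanced} if it is $x$, or one of the points $x_j,y_j$ of the parent link. The linkage is balanced if all its joints are. A tractor with trailers is the chain with $x_{i+1}=m_i$, and it is not balanced.

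Consider first a linkage with two links, the first being the parent of the second, and denote its configuration space by $\CC_2$. By scaling, let $\ell_1=1$. Set
$$
x_2=m_1+c\,(x_1-m_1),\qquad a=1/\ell_2,\qquad k=ac .
$$
The value $c=1$ gives the tricycle of \cite{PT}. So does $c=-1$, with $y_1$ in the role of the leading point. The value $c=0$ gives the tractor-trailer. The two wheels can coincide if and only if $k^2=1$, and we call this case {\it degenerate}.

Let $\alpha$ and $\beta$ be the directions of $m_1x_1$ and $m_2x_2$, let $\varphi=\alpha-\beta$, and let $(q_1,q_2)$ be the coordinates of $m_1$. If $u$ is the signed speed of $m_1$, then, in the frame of the first link, the velocities of $x_1$ and $x_2$ are $(u,\dot\alpha)$ and $(u,c\dot\alpha)$. Therefore $\dot\beta=au\sin\varphi+k\dot\alpha\cos\varphi$, and an orthonormal frame is
$$
v_1=\cos\alpha\,\partial_{q_1}+\sin\alpha\,\partial_{q_2}+a\sin\varphi\,\partial_\beta,\qquad
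v_2=\partial_\alpha+k\cos\varphi\,\partial_\beta .
$$
Let $p=(p_1,p_2)$, $\eta$, and $\xi$ be the momenta conjugate to $q$, $\alpha$, and $\beta$, and set
$$
b=a\xi\sin\varphi,\qquad r=a\xi\,(k-\cos\varphi),\qquad g=-a^2\xi\,(1-k\cos\varphi).
$$
Direct differentiation gives
\begin{equation} \label{eq:table}
\begin{aligned}
&\{L_1,b\}=0, && \{L_1,r\}=g, && \{L_1,g\}=a^2r,\\
&\{L_2,b\}=-r, && \{L_2,r\}=(1-k^2)\,b, && \{L_2,g\}=0,
\end{aligned}
\end{equation}
and
\begin{equation} \label{eq:LF}
\begin{aligned}
&L_1=p_1\cos\alpha+p_2\sin\alpha+b, && L_2=\eta+k\xi\cos\varphi,\\
&L_3=p_1\sin\alpha-p_2\cos\alpha+r, && F_1=g,\quad F_2=L_1-k^2b .
\end{aligned}
\end{equation}

Every unbalanced linkage has an unbalanced joint $x_i$ such that all the joints between $x$ and $x_i$ are balanced. We call the $i$th link, together with its parent, a {\it first unbalanced pair}. It is a 2-linkage as above, with $c\neq\pm1$. Let $\pi:\CC\to\CC_2$ forget the other links.

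\begin{lemma} \label{lm:lift}
The subbundle $\pi^*T^*\CC_2\subset T^*\CC$ is invariant under the geodesic flow. For a suitable orthonormal frame on $\CC$, its natural map to $T^*\CC_2$ preserves the functions $L_i,F_j,S_{ij}$ and the linear momentum $p$, and it intertwines the geodesic flows.
\end{lemma}

\bp
For every link, the velocity of $y_j$ is the reflection of the velocity of $x_j$ in the line of this link. Hence the velocity of the front point of the pair is obtained from that of $x$ by a composition of reflections. It follows that the submersion $\pi$ maps the planes of the distribution isometrically, and $(v_1,v_2)$ lifts to an orthonormal frame on $\CC$. The flows and the commutators of the lifted fields project to those of $v_1$ and $v_2$, and $\pi$ commutes with translations. This implies all the claims.
\ep

\section{Singular curves} \label{sect:sing}

We compute the strength for a 2-linkage. Set
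$$
D=1+k^2-2k\cos\varphi=(k-\cos\varphi)^2+\sin^2\varphi=(1-k\cos\varphi)^2+k^2\sin^2\varphi .
$$
Thus $D=a^2|m_1m_2|^2$, and $D>0$ everywhere if the linkage is non-degenerate.

\begin{prop} \label{prop:sing}
Over a configuration with $D>0$, the set $\Sigma$ has exactly one covector for each $\xi\neq0$. On these covectors, $\Xi p=0$, $\Xi\varphi\neq0$, and
\begin{equation} \label{eq:strength}
f^2=|p|^2\left(a^2+k^2(k^2-a^2)\,\frac{\sin^2\varphi}{D}\right).
\end{equation}
In particular, the strength is constant along the abnormal extremals if and only if $c\in\{-1,0,1\}$.
\end{prop}

\bp
By (\ref{eq:LF}), the equations $L_1=L_2=L_3=0$ determine $p$ and $\eta$ in terms of $\xi$, and they give $|p|^2=b^2+r^2=a^2\xi^2D$. Next,
$$
f^2=g^2+k^4b^2=a^2\xi^2\left[a^2(1-k\cos\varphi)^2+k^4\sin^2\varphi\right].
$$
This is positive for $\xi\ne0$, and it equals (\ref{eq:strength}). The momentum $p$ commutes with $L_1$ and $L_2$. Finally, $v_1\varphi=-a\sin\varphi$ and $v_2\varphi=1-k\cos\varphi$, so that $\Xi\varphi=a^2\xi D/f$.
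\ep

\section{Geodesics near a singular curve and the appearance of the pendulum} \label{sect:pend}

We return to an arbitrary structure of rank two. Near a point $\lambda\in\Sigma$, complete $L_1,L_2,L_3$ to a system of coordinates by functions $z=(z_1,z_2,\dots)$. Substitute
\begin{equation} \label{eq:blow}
L_1=\eps^2u,\qquad L_2=\eps^2w,\qquad L_3=\eps\omega,
\end{equation}
and let $V=\vec H/\eps$. By (\ref{eq:Ham}), the field $V$ is given by
\begin{equation} \label{eq:V}
\begin{aligned}
&\dot u=-w\omega,\qquad \dot w=u\omega,\qquad \dot\omega=uF_1+wF_2,\\
&\dot z=\eps\left(u\{L_1,z\}+w\{L_2,z\}\right),\qquad \dot\eps=0 .
\end{aligned}
\end{equation}
It extends to $\eps=0$. There $z$ is constant and, on the level $u^2+w^2=1$, we have a pendulum in the uniform field $(F_2,-F_1)$, up to sign, of strength $f$. Its energy is
$$
E=\tfrac12\omega^2+uF_2-wF_1 .
$$
For every $\eps$ one has
\begin{equation} \label{eq:slow}
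\dot F_j=\eps\,(uS_{1j}+wS_{2j}),\qquad
\dot E=\eps\left[(u^2-w^2)S_{12}+uw\,(S_{22}-S_{11})\right].
\end{equation}

Now let the structure be analytic, and let all the variables, including time, be complex. We need the following result \cite{MRS,AZ}.

\begin{thm}[Morales-Ruiz, Ramis, Sim\'o; Ayoul, Zung] \label{thm:AZ}
Let $V$ be a holomorphic vector field on a connected complex manifold of dimension $n_1+n_2$. Suppose that $V$ is one of $n_1$ commuting meromorphic vector fields, independent almost everywhere, that have $n_2$ functionally independent common meromorphic integrals. Then the differential Galois group of the variational equation of any order, along any non-stationary trajectory of $V$, has an Abelian identity component.
\end{thm}

All that we use about this group is that it has finitely many components and contains the monodromy group.

Let $\Gamma$ be a non-stationary complex trajectory of (\ref{eq:V}) on which $\eps=0$ and $z=z(\lambda)$. Choose a point $P\in\Gamma$ and a small hypersurface $\Pi$ through $P$, transverse to $V$, in the space of the variables $(\eps,u,w,\omega,z)$. Following the trajectories of $V$ along a loop $\g\subset\Gamma$ based at $P$, we obtain the germs of a return map $h_\g:\Pi\to\Pi$ and of a return time $T_\g:\Pi\to{\mathbb C}$. For two loops, set
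$$
\Delta_{\g,\g'}=(T_{\g'}\circ h_\g-T_{\g'})-(T_\g\circ h_{\g'}-T_\g).
$$

\begin{lemma} \label{lm:test}
If the geodesic flow is integrable near $\lambda$, then there exists $N\geq1$ such that the 2-jet of $\Delta_{\g^N,\g'^N}$ at $P$ vanishes.
\end{lemma}

\bp
The substitution (\ref{eq:blow}) sends all of $\Gamma$ to the point $\lambda$, and it is invertible for each $\eps\neq0$. Hence the integrals and their Hamiltonian fields pull back to meromorphic functions and fields in a neighborhood of $\Gamma$, with the fields tangent to the levels of $\eps$. Together with the integral $\eps$, they satisfy the assumptions of Theorem \ref{thm:AZ}.

Let $\Phi_\g$ be the germ at $P$ of the flow of $V$ along the path in complex time that corresponds to $\g$. Its 2-jet is the monodromy of the second variational equation. By the theorem, the 2-jets of $\Phi_\g^N=\Phi_{\g^N}$ and $\Phi_{\g'}^N=\Phi_{\g'^N}$ commute for some $N$.

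Use the flow box coordinates $(t,\zeta)$, where $\zeta\in\Pi$. Then
$$
\Phi_\g(t,\zeta)=\big(t+T_\g(P)-T_\g(\zeta),\,h_\g(\zeta)\big).
$$
Therefore the $t$-components of $\Phi_\g\circ\Phi_{\g'}$ and $\Phi_{\g'}\circ\Phi_\g$ differ by $\Delta_{\g,\g'}$. Applying this to $\g^N$ and $\g'^N$ completes the proof.
\ep

\section{An obstruction to integrability} \label{sect:obst}

\begin{thm} \label{thm:obst}
If the geodesic flow of an analytic sub-Riemannian structure of rank two is integrable near a point $\lambda\in\Sigma$, then $\Xi f=0$ at $\lambda$.
\end{thm}

\bp
Rotating the frame through a constant angle, assume that $F_1=0$ and $F_2=-f$ at $\lambda$. Then $\Xi=-\vec L_1$ and $\Xi f=S_{12}$ at this point. Denote this number by $S$.

We work on the invariant hypersurface $u^2+w^2=1$. Let $\Gamma$ be the curve $\omega^2=2fu$, on which $E=0$. Let $P$ be its point $(u,w,\omega)=(0,1,0)$, and let $\Pi=\{\omega=0\}$.

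The first loop $\g$ is the real oscillation of the pendulum that starts at $P$. Let $T(E,f)$ be the period of oscillations. It increases with the energy, $T_E>0$, and it has the form $f^{-1/2}\tau(E/f)$. Hence $T_f=-T/(2f)$ for $E=0$. Since $u\geq0$ on $\g$, one has $K:=\oint_\g u\,dt>0$.

On $\Gamma$, the forms $w\,dt=-d\omega/f$ and $uw\,dt=-\omega^2d\omega/(2f^2)$ are exact. In addition, $d(\omega w)=f(2u^2-w^2)\,dt$, which implies that $\oint(u^2-w^2)\,dt=-\frac13\oint dt$ for every loop. By (\ref{eq:slow}), the increments of $E$ and $f$ along $\g$ are, to first order in $\eps$,
$$
\delta_\g E=-\eps ST/3,\qquad \delta_\g f=-\eps SK .
$$

The transformation $(u,w,\omega,t)\mapsto(-u,w,-i\omega,-it)$ preserves the equations of the pendulum, fixes $P$, and changes the sign of $E$. Let $\g'$ be the image of $\g$. For $\eps=0$, its return time is $-iT(-E,f)$, and the first order increments are
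$$
\delta_{\g'}E=i\eps ST/3,\qquad \delta_{\g'}f=-i\eps SK .
$$

For $\eps=0$, both return maps are the identity, and both return times depend only on $E$ and $f$. Therefore, at the point $(\eps,0,1,0,z(\lambda))$,
\begin{align*}
\Delta_{\g,\g'}&=\left(iT_E\,\delta_\g E-iT_f\,\delta_\g f\right)-\left(T_E\,\delta_{\g'}E+T_f\,\delta_{\g'}f\right)+O(\eps^2)\\
&=-2i\eps\, ST\left(\frac{T_E}{3}+\frac{K}{2f}\right)+O(\eps^2).
\end{align*}
Replacing the loops by their $N$th powers multiplies the leading term by $N^2$. The expression in the last parentheses is positive, so Lemma \ref{lm:test} implies that $S=0$.
\ep

Before returning to linkages, we give two other applications. Let $\DD^j$ be the span of the commutators of length at most $j$.

\begin{cor}
If $\dim\DD^3=5$ and $\dim\DD^4\geq7$ everywhere, then no analytic metric on the analytic distribution $\DD$ has a locally integrable geodesic flow.
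\end{cor}

These conditions hold for a generic germ of a 2-dimensional distribution in dimension 7 or more.

\bp
One has $f^2\,\Xi f=(S_{11}-S_{22})F_1F_2+S_{12}(F_2^2-F_1^2)$. If the flow is locally integrable, then this cubic form vanishes on the annihilator of $\DD^2$ at some point. On this space, $F_1$ and $F_2$ are independent linear forms. Both of them divide the linear form $S_{12}$, so $S_{12}=0$, and then $S_{11}=S_{22}$. Hence $\dim\DD^4\leq6$.
\ep

The second application is to two surfaces that roll on each other without slipping or twisting, with the length of the curve of contact to be minimized. A ball on a plane is another well known source of elasticae \cite{Ju}.

\begin{cor}
Let two connected analytic surfaces have Gaussian curvatures $\kappa_1\neq\kappa_2$. If the geodesic flow of the rolling problem is locally integrable, then both curvatures are constant.
\end{cor}

\bp
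A configuration is a pair of points with an isometry $A$ of their tangent planes. Choose an orthonormal frame $(e_1,e_2)$ on the first surface. The field $v_j$ moves the two points with velocities $e_j$ and $Ae_j$, keeping $A$ parallel. Let $n_j$ move only the second point, with velocity $Ae_j$, again keeping $A$ parallel, and let $\Theta$ rotate $A$. The standard commutators (cf.\ \cite[Chapter 24]{AS}) are
$$
[v_1,v_2]\equiv\pm(\kappa_1-\kappa_2)\Theta \bmod \DD,\qquad [\Theta,v_1]=n_2,\qquad [\Theta,v_2]=-n_1,
$$
and $[v_i,n_j]\equiv\sum_l\langle\nabla_{e_i}e_j,e_l\rangle\, n_l \bmod\Theta$.

For $\lambda\in\Sigma$, let $\mu=\sum\lambda(n_j)e_j$; this is an arbitrary non-zero vector. The above formulas show that $f=|\kappa_1-\kappa_2|\,|\mu|$, that $\Xi$ moves the first point parallel to $\mu$, and that $\Xi|\mu|=0$. By Theorem \ref{thm:obst}, $d\kappa_1=A^*d\kappa_2$ on an open set of configurations. Varying $A$, we conclude that both differentials vanish there, and hence everywhere.
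\ep

\section{The tractor-trailer and non-integrability of unbalanced linkages} \label{sect:trailer}

By Proposition \ref{prop:sing}, the tractor-trailer satisfies the condition of Theorem \ref{thm:obst}, so we need the second order part of Lemma \ref{lm:test}. For $c=0$, equations (\ref{eq:table}), (\ref{eq:LF}), and (\ref{eq:V}) give the closed system
\begin{equation} \label{eq:trailer}
\begin{aligned}
&\dot u=-w\omega, && \dot w=u\omega, && \dot\omega=u\,(g+\eps^2w),\\
&\dot g=\eps a^2ur, && \dot r=\eps\,(ug+wb), && \dot b=-\eps wr .
\end{aligned}
\end{equation}
As before, we assume that $u^2+w^2=1$. It is convenient to measure the energy by
\begin{equation} \label{eq:e}
e=\tfrac12\omega^2-g\,(1+w)+\tfrac12\eps^2u^2,\qquad\text{so that}\qquad \dot e=-\eps a^2ur\,(1+w).
\end{equation}

\begin{prop} \label{prop:trailer}
Let a linkage have a first unbalanced pair with $c=0$, and let $\lambda\in\Sigma$ be the pullback of a covector with $g>0$ and $b\neq0$. Then the geodesic flow is not integrable near $\lambda$.
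\end{prop}

\bp
Let $\Gamma$ be the curve $\omega^2=2gw$, let $P$ be its point $(u,w,\omega)=(1,0,0)$, and let $\Pi=\{\omega=0\}$. We evaluate $\Delta_{\g,\g'}$ at the pullbacks of the covectors with $L_1=\eps^2$ and $L_2=L_3=0$, keeping the configuration and $\xi$ fixed. By Lemma \ref{lm:lift}, the calculation involves only the system (\ref{eq:trailer}). For this system, $e,g,r,b$, and $\eps$ are coordinates on $\Pi$.

The first loop $\g$ is again the real oscillation. One has $T_\g=T(e,g)+O(\eps)$ with $T_e>0$. Furthermore, $\oint_\g u\,dt=\oint_\g d\omega/g=0$ and $K:=\oint_\g w\,dt>0$. Hence $h_\g$ differs from the identity by $O(\eps)$, and
\begin{equation} \label{eq:first}
\delta_\g g=O(\eps^2),\qquad \delta_\g r=\eps bK+O(\eps^2).
\end{equation}

The second loop goes around a point of $\Gamma$ at infinity. Introduce a new time $s$ by $ds=u\,dt$, and denote $d/ds$ by a prime:
\begin{gather*}
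w'=\omega,\quad \omega'=g+\eps^2w,\quad g'=\eps a^2r,\quad e'=-\eps a^2r(1+w),\\
r'=\eps\left(g+b\,\frac wu\right),\quad b'=-\eps r\,\frac wu,\quad t'=\frac1u .
\end{gather*}
On $\Gamma$ one has $w=gs^2/2$, and $u=\sqrt{1-w^2}$ has two single-valued branches for large $|s|$. Let $\g'$ go from $s=0$ to a large circle, avoiding the zeros of $u$, then once around this circle counterclockwise, and then back the same way. We choose the path so that $u\sim iw$ on the circle. There
$$
\frac wu=-i-\frac{i}{2w^2}+O(w^{-4}).
$$

Start at a point of $\Pi$ with the values $w_*,g,r,b$, and expand the solution in $\eps$ as $w(s)=w_0+\eps w_1+\dots$ and $r(s)=r+\eps r_1+\dots$ Then
$$
w_0=w_*+\frac{gs^2}{2},\qquad w_1=\frac{a^2rs^3}{6},
$$
and, on the circle,
$$
r_1={\rm const}+(g-ib)\,s+\frac{2ib}{3g^2s^3}+O(s^{-5}).
$$
To first order in $\eps$, the functions $w,\omega,g,e$ are polynomials in $s$. The functions $r$ and $b$ are also single-valued to this order, because $w/u$ has no residue for $\eps=0$. Thus the solution closes up with an error $O(\eps^2)$. Moving it back to $\Pi$ takes time $O(\eps^2)$ and changes $e,g,r,b$ by $O(\eps^3)$.

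Taking residues, we obtain
\begin{align*}
\delta_{\g'}g&=\eps^2a^2\oint r_1\,ds+O(\eps^3)=O(\eps^3),\\
\delta_{\g'}e&=-\eps^2a^2\oint(1+w_0)\,r_1\,ds+O(\eps^3)=\frac{2\pi a^2b}{3g}\,\eps^2+O(\eps^3),\\
T_{\g'}&=\eps\oint\frac{iw_1}{w_0^2}\,ds+O(\eps^2)=-\frac{4\pi a^2r}{3g^2}\,\eps+O(\eps^2).
\end{align*}
All the remainders are holomorphic functions on $\Pi$. Together with (\ref{eq:first}), this gives
$$
\Delta_{\g,\g'}=-\frac{2\pi a^2b}{3g^2}\,(2K+gT_e)\,\eps^2+O(\eps^3).
$$
The coefficient of $\eps^2$ is not zero, and it is multiplied by $N^2$ when the loops are replaced by their $N$th powers. It remains to apply Lemma \ref{lm:test}.
\ep

\begin{thm} \label{thm:rigid}
If the geodesic flow of a wheeled linkage is locally integrable, then the linkage is balanced. In particular, a tractor with one or more trailers is not locally integrable for any lengths of the links.
\end{thm}

\bp
Suppose that the linkage is not balanced, and take a first unbalanced pair. Every neighborhood of a point of the zero section contains the pullbacks of the covectors of Proposition \ref{prop:sing}, for an interval of values of $\varphi$ and for all small $\xi$ of either sign.

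If $c\neq0$, then $k^2(k^2-a^2)\neq0$. By Proposition \ref{prop:sing} and Lemma \ref{lm:lift}, one has $\Xi f\neq0$ at some of these covectors, and Theorem \ref{thm:obst} applies. If $c=0$, then some of them have $g>0$ and $b\neq0$, and Proposition \ref{prop:trailer} applies.
\ep

The tricycle has a complete set of integrals that are polynomial in the momenta \cite{PT}. Hence we have:

\begin{cor}
A wheeled linkage with two links is locally integrable if and only if it is the tricycle, that is, $c=\pm1$.
\end{cor}

\section{Entropy of a slowly varying pendulum} \label{sect:entropy}

From now on, all the variables are real. Consider a $C^\infty$ family of vector fields $V_\eps$ in the variables $\chi\in\R/2\pi\Z$, $\omega\in\R$, and $z\in\R/\Lambda\Z$, such that $V_0$ is given by
\begin{equation} \label{eq:pend}
\dot\chi=\omega,\qquad\dot\omega=f(z)\sin\chi,\qquad\dot z=0,
\end{equation}
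with $f>0$. It suffices that the family be defined near the zero level of
$$
E_0=\tfrac12\omega^2+f(z)(\cos\chi-1).
$$
The saddles form a circle $O=\{\chi=\omega=0\}$. We assume that $\dot z=\eps G$ along $V_\eps$, where $G>0$ on $O$ for $\eps=0$.

The circle $O$ is a normally hyperbolic manifold of equilibria. By Fenichel's theorem \cite{Fe}, for small $\eps$ there is a unique nearby invariant circle $O_\eps$. This circle and its local stable and unstable manifolds have any prescribed finite smoothness, jointly with respect to the point and $\eps$. Below, ``smooth'' refers to a sufficiently high finite order.

Suppose that we are given an integer $\nu\geq1$ and a smooth function $\EE(\chi,\omega,z,\eps)$ such that
\begin{equation} \label{eq:hyp}
\EE=E_0\ \text{ for }\eps=0,\qquad \EE=0\ \text{ on }O_\eps,\qquad \dot\EE=\eps^\nu R,
\end{equation}
with $R$ smooth. Then $R$ vanishes on $O_\eps$. Define the Melnikov function
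$$
M(z)=\int_{-\infty}^{\infty}R|_{\eps=0}\,dt,
$$
where the integral is taken along the separatrix of (\ref{eq:pend}) with $\omega>0$ and the given value of $z$.

\begin{prop} \label{prop:entropy}
If $M$ has a zero at which $M'<0$, then there exists $C>0$ such that, for all small $\eps>0$, the topological entropy of the flow of $V_\eps/\eps$ is at least $C\log(1/\eps)$.
\end{prop}

\bp
We describe the return map near the separatrix, and then find orbits with prescribed numbers of loops.

{\it Passing the saddle.} Near $O$ one has $E_0=XY$, where
$$
X=\frac{\omega+2\sqrt f\sin(\chi/2)}{\sqrt2},\qquad Y=\frac{\omega-2\sqrt f\sin(\chi/2)}{\sqrt2}.
$$
Change these coordinates by $O(\eps)$ so that the local stable and unstable manifolds of $O_\eps$ become $X=0$ and $Y=0$. Then $\dot X=AX$ and $\dot Y=-BY$. The functions $A$, $B$, and $G$ are positive in a small fixed box $|X|,|Y|\leq d$. Also $A-B=O(\eps)$, since $I:=XY$ is an integral for $\eps=0$.

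An orbit that enters the box through the face $Y=d$ with a small $I>0$ leaves it through the face $X=d$ after a time $\tau$ comparable to $\log(1/I)$. In the meantime, $z$ increases by an amount comparable to $\eps\tau$, and $I$ is multiplied by $\exp O(\eps\tau)$.

{\it Making a loop.} An orbit that leaves through $X=d$ with the values $(I,z)$, where $I$ is small, follows the separatrix and returns to $Y=d$ in bounded time. We call this a loop. It changes $z$ by $O(\eps)$, and we claim that the new value of $I$ is
\begin{equation} \label{eq:loop}
\tilde I=I+\eps^\nu M(z)+O(\eps^{\nu+1}+\eps|I|).
\end{equation}
Indeed, $\tilde I-I$ is a smooth function of $(I,z,\eps)$ that vanishes for $\eps=0$. By Taylor's formula, it suffices to show that $\tilde I/\eps^\nu\to M(z)$ for $I=0$.

If $I=0$, the orbit lies on the unstable manifold. The value of $\EE$ at its return point is $\eps^\nu$ times the integral of $R$ over the past of this point. Compare it with the point of the stable manifold that has $Y=d$ and the same $z$. There $\EE$ equals $-\eps^\nu$ times the integral of $R$ over the future. Both integrands decay exponentially, uniformly in $\eps$. By dominated convergence, the two values of $\EE$ differ by $\eps^\nu(M(z)+o(1))$. On the face $Y=d$ one has $\partial\EE/\partial I=1+O(\eps)$, and (\ref{eq:loop}) follows.

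{\it Making $n$ loops.} Lift $z$ to the real line, and assume that $M(0)=0$ and $M'(0)=-\mu<0$. Set
$$
\delta=\eps^{1/2},\qquad \sigma=\eps^{\nu+2},\qquad \theta=\eps\log(1/\eps),\qquad N=\lfloor\eps^{-1/3}\rfloor .
$$
Call a path in the face $X=d$ an {\it $l$-path} if it satisfies $0<I\leq\sigma$ and $|z-l\Lambda|\leq\delta$, and goes from $z=l\Lambda-\delta$ to $z=l\Lambda+\delta$.

We claim that, for each $n=1,\dots,N$, an $l$-path has a subpath with the following property. Its orbits make $n$ loops with $|z-l\Lambda|\leq2\delta$, and their next exit points from the box form an $(l+1)$-path.

We may assume that $l=0$ and that the path is parameterized by $s\in[0,1]$. Let $z_j(s)$ be the value of $z$ at the beginning of the $j$th loop, let $I_j(s)$ be the value of $I$ at its end, and set $I_0=0$. Suppose that $j\leq N+1$ and $I_1,\dots,I_{j-1}\geq\sigma$. Then $z_j$ and $I_j$ are defined and continuous, and
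\begin{equation} \label{eq:map}
I_j=I_{j-1}-\mu\eps^\nu z_j+O(\eps^{\nu+1}),\qquad
c_1\theta\leq z_j-z_{j-1}\leq c_2\theta\quad(j\geq2),
\end{equation}
with positive $c_1,c_2$, and with all the constants independent of $j$ and $\eps$.

This follows by induction on $j$. The estimates for the smaller indices give $\sigma\leq I_{j-1}=O(N\delta\eps^\nu)=O(\eps^{\nu+1/6})$. Hence the passage through the box takes a time comparable to $\log(1/\eps)$. It advances $z$ as stated, and it changes $I$ by $O(\theta I_{j-1})=o(\eps^{\nu+1})$. Since $N\theta=o(\delta)$, one has $|z_j-z_1|\leq\delta/2$. Therefore $M(z_j)=-\mu z_j+O(\eps)$, and (\ref{eq:loop}) completes the induction.

At $s=0$, all the $z_j$ are at most $-\delta/2$, and so all the $I_j$ exceed $\sigma$. We now construct $1=s_0>s_1>\dots>s_N>0$ such that
$$
I_1,\dots,I_{n-1}\geq\sigma\ \text{ on }[0,s_{n-1}],\qquad I_n(s_{n-1})<0 .
$$
For $n=1$ this holds because $z_1(1)=\delta$. Given $s_{n-1}$, let $s_n$ be the smallest parameter at which $I_n=\sigma$. At this point $I_{n-1}\geq0$, so (\ref{eq:map}) implies that $z_n\geq-O(\eps)$. Since $\eps=o(\theta)$, we obtain $z_{n+1}\geq c_1\theta/2$, and
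$$
I_{n+1}(s_n)\leq\sigma-\tfrac12\mu c_1\eps^\nu\theta+O(\eps^{\nu+1})<0,
$$
as needed.

Let $s$ increase from $s_n$ to the first zero of $I_n$, which lies in $(s_n,s_{n-1})$. The next exit position $z_{n+1}$ varies continuously from a value below $2\delta$ to $+\infty$. Hence, on some closed subinterval, it runs through $[\Lambda-\delta,\Lambda+\delta]$ from end to end. For these orbits, the last passage through the box takes a time comparable to $1/\eps$, so $I$ is exponentially small at the exit. This proves the claim.

{\it Counting orbits.} Start with the $0$-path $I=\sigma$ and intersect the nested subpaths. For every sequence $n_0,n_1,\dots$ with values in $\{1,\dots,N\}$, we obtain an orbit that makes $n_l$ loops near $z=l\Lambda$ and stays in the box between these bursts. These forward orbits lie in a compact set. For the field $V_\eps/\eps$, each lap takes a time at most $t_0$, independent of $\eps$.

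When $z$ is near $(l+\frac12)\Lambda$, the lifted angle $\chi$ is near $2\pi(n_0+\dots+n_l)$. Two orbits that stay close have close lifts, and hence they have the same numbers $n_l$. Thus $N^l$ orbits become separated by a fixed distance within time $lt_0$. The entropy on the closure of our forward orbits, and therefore on its maximal invariant subset, is at least $(\log N)/t_0$.
\ep

\section{Chaotic geodesics} \label{sect:chaos}

The definitions of $\Sigma$, $f$, and $\Xi$ in Section \ref{sect:review}, and formulas (\ref{eq:blow})--(\ref{eq:slow}), make sense for any two smooth functions $L_1,L_2$ on a symplectic manifold. Suppose that this manifold has dimension four, and that $\Xi$ has a non-stationary closed trajectory $Z\subset\Sigma$, of period $\Lambda$. Then $dL_1,dL_2,dL_3$ are independent along $Z$. A neighborhood of $Z$ has coordinates $L_1,L_2,L_3$, and $z\in\R/\Lambda\Z$, where $\Xi z=1$ on $Z$.

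On the level $L_1^2+L_2^2=\rho^2$, make the substitution (\ref{eq:blow}) with $\eps=\sqrt\rho$. Let $\chi$ be the angle from the vector $(F_2,-F_1)$, evaluated at the point $z$ of $Z$, to the unit vector $(u,w)$. Then (\ref{eq:V}) is a family of the kind considered in Section \ref{sect:entropy}, with $G=1$ on $O$. The unit speed field $\vec H/\rho$ equals $V_\eps/\eps$.

\begin{thm} \label{thm:general}
If the strength has a non-degenerate local minimum on $Z$, then there exists $C>0$ such that, for all small $\rho>0$, the flow of $\vec H/\rho$ on the level $H=\rho^2/2$ has topological entropy at least $C\log(1/\rho)$.
\end{thm}

\bp
For $\eps=0$ one has $E-f=E_0$. The restriction of $E-f$ to $O_\eps$ is a function of $z$ and $\eps$, of order $O(\eps)$. Subtracting it from $E-f$, we obtain a function $\EE$ that satisfies (\ref{eq:hyp}) with $\nu=1$. The subtracted term contributes only $O(\eps^2)$ to $\dot\EE$.

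Fix $z$, and rotate $(L_1,L_2)$ through a constant angle so that $F_1=0$ and $F_2=-f$ at this point of $Z$. Then $(u,w)=-(\cos\chi,\sin\chi)$ and $S_{12}=f'(z)$. By (\ref{eq:slow}),
$$
R|_{\eps=0}=(u^2-w^2+u)\,S_{12}+uw\,(S_{22}-S_{11})+wS_{22}.
$$
On the separatrix, $dt=d\chi/(2\sqrt f\sin(\chi/2))$, and the terms that are odd in $w$ integrate to zero. Hence
$$
M(z)=f'(z)\int_0^{2\pi}\frac{\cos2\chi-\cos\chi}{2\sqrt f\sin(\chi/2)}\,d\chi
=-\frac{f'(z)}{\sqrt f}\int_0^{2\pi}\sin\frac{3\chi}{2}\,d\chi=-\frac{4f'(z)}{3\sqrt{f}},
$$
and Proposition \ref{prop:entropy} applies.
\ep

\begin{rmrk}
For a charge in a magnetic field on an oriented surface, $L_1$ and $L_2$ are the components of the velocity. Then $Z$ is a regular closed component of the zero set of the field, and $f$ is the length of the gradient of the field. So a non-degenerate minimum of this length along $Z$ implies positive entropy at all small energies.
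\end{rmrk}

We return to linkages. Restrict the geodesic flow to the level $H=\frac12$ and to a fixed value $p$ of the linear momentum, and factor out the translations of the plane. Let $h_{\rm top}(p)$ be the topological entropy of the resulting flow.

\begin{thm} \label{thm:chaos}
Let a wheeled linkage have a non-degenerate first unbalanced pair. Then there exists $C>0$ such that
$$
h_{\rm top}(p)\geq C\log|p|
$$
for all sufficiently large $|p|$. In particular, the unit speed geodesic flow, modulo translations, has infinite topological entropy. This holds for every tractor with one or more trailers.
\end{thm}

\bp
By Lemma \ref{lm:lift}, the reduced flow has an invariant set that fibers over the reduced flow of the pair, with the compact fiber $(S^1)^{n-2}$. Entropy does not increase under factor maps, so it suffices to consider two links, with $c\neq\pm1$ and $k^2\neq1$.

Rotating the plane and dividing all the momenta by $|p|$, we arrive at the field $\vec H/\rho$ on $T^*(S^1\times S^1)$, with the momentum $(1,0)$ and with $\rho=1/|p|$. By (\ref{eq:LF}), the equations $L_1=L_2=L_3=0$ have the solutions
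$$
\xi=-\frac{1}{a\sqrt D},\qquad(\cos\alpha,\sin\alpha)=-(b,r),\qquad\eta=-k\xi\cos\varphi .
$$
Since $D>0$, they form a circle $Z$ parameterized by $\varphi$. By Proposition \ref{prop:sing}, it is a non-stationary closed trajectory of $\Xi$.

Suppose that $c\neq0$, and use formula (\ref{eq:strength}). If $k^2>a^2$, then $f$ has a non-degenerate minimum at $\varphi=0$. If $k^2<a^2$, we need a non-degenerate maximum of the function
$$
\frac{\sin^2\varphi}{D}=1-\frac{(k-\cos\varphi)^2}{D}=\frac1{k^2}\left(1-\frac{(1-k\cos\varphi)^2}{D}\right).
$$
It occurs at $\cos\varphi=k$ if $k^2<1$, and at $\cos\varphi=1/k$ if $k^2>1$. In all these cases, Theorem \ref{thm:general} applies.

Now let $c=0$. On $Z$ one has $f=g=a$ and $b^2+r^2=1$. The flow satisfies (\ref{eq:trailer}), and $O_\eps$ is the circle $u=\omega=0$, $w=-1$. With $e$ as in (\ref{eq:e}), set
$$
\EE=e+\eps\,\frac{a^2r}{g^2}\left(\frac{\omega^3}{6}-e\omega\right).
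$$
This function vanishes on $O_\eps$, and it equals $E_0$ for $\eps=0$. Since
$$
\left(\tfrac12\omega^2-e\right)\dot\omega=g^2u\,(1+w)+O(\eps^2),
$$
the first order terms in $\dot\EE$ cancel, and (\ref{eq:hyp}) holds with $\nu=2$. On the unperturbed separatrix one has $e=0$, and
$$
R|_{\eps=0}=\frac{a^2\omega^3}{6}\left(\frac{ug+wb}{g^2}-\frac{2a^2ur^2}{g^3}\right)+\frac{a^4r^2}{g^2}\,u\omega\,(1+w).
$$
The terms that are odd in $u$ integrate to zero. Using $\omega\,dt=d\chi$, $\omega^2=2g(1+w)$, and $w=-\cos\chi$, we obtain
$$
M=\frac{a^2b}{6g^2}\int_0^{2\pi}2g\,(1+w)\,w\,d\chi=\frac{\pi a}{3}\,b .
$$
On $Z$ one has $\Xi=-\vec L_2$, so (\ref{eq:table}) gives $db/dz=r$ and $dr/dz=-b$. Thus $M$ is a non-zero sinusoid in $z$, and Proposition \ref{prop:entropy} applies.

Finally, for a tractor with trailers, the first two links have $c=k=0$, so they form a non-degenerate pair.
\ep

In the case of two links, $(u,w)$ is the velocity of the leading point in the frame of the first link. Hence a loop in the proof of Proposition \ref{prop:entropy} is an actual loop of the front track, of size about $|p|^{-1/2}$, and $N=\lfloor|p|^{1/6}\rfloor$. For $c=0$, the singular curve is the rotation of the tractor about its rear wheel. This is the picture described in the Introduction.

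\section{Concluding remarks} \label{sect:concl}

Formula (\ref{eq:strength}) explains why the tricycle is special, and also why the tractor-trailer is harder to distinguish from an integrable system than other unbalanced linkages. Its separatrices split at order $|p|^{-1}$, rather than $|p|^{-1/2}$. Theorem \ref{thm:rigid} is a necessary condition; we have not considered balanced linkages with three or more links. We end with some questions about the unbalanced ones.

\begin{itemize}
\item In the degenerate case $k^2=1$, $c\neq\pm1$, we have proved non-integrability, but not positivity of the entropy. The abnormal extremals are no longer closed, so a different mechanism is needed. Are these linkages chaotic?
\item Is $\log|p|$ the true order of growth of $h_{\rm top}(p)$? Is the entropy of the tractor-trailer positive for every $p\neq0$?
\item With two or more trailers, the reduced system has at least three degrees of freedom. Does it exhibit Arnold diffusion?
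\item Theorem \ref{thm:obst} holds in all dimensions, whereas Theorem \ref{thm:general} assumes two degrees of freedom. Does a generic sub-Riemannian metric of rank two with a closed singular curve have positive entropy?
\end{itemize}

\end{document}
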